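\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of stable convergence for multidimensional stochastic integrals and their random grid approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Lindberg and Rootz\'en gives joint stable convergence of stochastic integrals whose integrands have vanishing Lebesgue integrals and whose covariation processes converge. This paper obtains the limit by equating the initial and final means of one bounded martingale. The proof uses no time change and no subsequential limits, is the same in all dimensions, and works in any filtration. We also make explicit a boundedness condition which is used in the original proof, and without which the statement is false. As an application, the limit theorem for random grid approximations is derived from a second moment calculation.
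\end{abstract}

\section{Introduction}\label{intro}

When the integrand of a stochastic integral is frozen between the points of a fine grid, the resulting error is itself a stochastic integral, now with a rapidly oscillating integrand. The basic example is a Brownian motion $B$ and the grid with step $1/n$. With $\eta_n(t)=\lfloor nt\rfloor/n$ and $f$ smooth, \citet{Rootzen} proved that
\[
\sqrt n\int_0^t \bigl(f(B)-f(B\circ\eta_n)\bigr)\,dB\ \Rightarrow_s\ \frac1{\sqrt2}\int_0^t f'(B)\,dW .
\]
Here $W$ is a new Brownian motion, independent of $B$, and $\Rightarrow_s$ stands for stable convergence.

The main result of \citet{LR}, a paper which is called LR below, is a general theorem of this kind for arrays of integrals with respect to Brownian semimartingales (LR, Theorem~2.2). In its proof the integrands are extended to an infinite horizon, the measure is changed, and the integrals are turned into Brownian motions by a random time change. Mixing convergence is proved on the new time scale, the time change is undone, and the limit is rewritten as a stochastic integral. The Cram\'er--Wold argument which leads to the joint law is carried out for two typical cases.

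The present paper replaces these steps by one use of optional stopping. The idea is as follows. Let $N^n$ be continuous local martingales whose square variations $V^n$ converge to $V$. If $V$ is deterministic, asymptotic normality follows because $\exp(\ii N^n+V^n/2)$, suitably stopped, has mean one. If $V$ is random, the factor $e^{V(T)/2}$ cannot be taken out of the expectation. We cancel it inside the expectation instead, by multiplying with the martingale
\[
R(t)=\E\bigl[\zeta e^{-V(T)/2}\mid\F_t\bigr],
\]
where $\zeta$ is the test variable in the definition of stable convergence. Since $V$ increases, $R$ is at most a constant times $e^{-V/2}$, which offsets the growth of the exponential. The drift of the product is removed by a phase factor which tends to one. The result is a bounded martingale which starts with mean $\E[\zeta e^{-V(T)/2}]$ and ends close to $\zeta e^{\ii N^n(T)}$. This identifies all finite-dimensional limits at once.

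The explicit theorem for random grids (LR, Theorem~3.3) also gets a shorter proof. For the grids in question, the last grid point before a fixed time is a stopping time, so the conditions of the general theorem can be checked by computing second moments. The continuity theory for stochastic integrals of \citet{KP}, on which LR rely, is then not needed.

One correction should be stated at the outset. The proof in LR uses that the integrands are bounded in $L^2[0,T]$, but this condition is left out of the statement of their Theorem~2.2. A counterexample in Section~\ref{general} shows that it cannot be dropped. We assume it in a weaker form than the one used in LR. Their Corollary~2.3 and Theorem~3.3 are proved here without any added condition.

The limit results themselves are not new. Proposition~\ref{brownian} below is a case of the stable limit theorem of \citet{Jacod}; see also \citet[Section~IX.7]{JS}. Jacod's proof extracts a limit jointly with a family of test martingales, carries the martingale properties over to that limit, and then characterizes it as conditionally Gaussian. \citet{RV} give a related compactness proof for diagonal limiting covariations, based on Skorokhod representation, uniform integrability and Knight's theorem. None of these steps occurs here.

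Several of our ingredients are borrowed. The exponential martingale method is classical; see \citet{JKM}. The product of $\exp(\ii N^n(T)+V^n(T)/2)$ and $e^{-V(T)/2}$ is studied in \citet{Yoshida}, where stable convergence is assumed and higher order terms are found by Malliavin calculus. \citet[Lemma~10.2]{Kar} uses a stopped complex exponential for a martingale which is exactly orthogonal to a Brownian motion, in order to identify subsequential limits. Our phase is the Girsanov drift for a density proportional to $\zeta e^{-V(T)/2}$. That such drifts vanish is the idea of \citet{Rootzen} and LR, and Lemma~\ref{weak} is a version of Lemma~2.4 in LR. The simplification comes from including $e^{-V(T)/2}$ in the density, which makes the time change unnecessary.

Section~\ref{general} proves the general theorem and a lemma on random grids. Section~\ref{approx} combines them to find the distribution of the approximation error.

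\section{General results}\label{general}

Let $(\Omega,\F,(\F_t),\P)$ satisfy the usual conditions, let $B$ be a $d$-dimensional $(\F_t)$-Brownian motion, and fix $T<\infty$. The Brownian filtration of LR is a special case. As is customary for integrands, ``adapted'' is understood as progressively measurable. A prime denotes transposition, $|\cdot|$ is the Euclidean norm of a vector or matrix, and
\[
\|h\|^2=\int_0^T|h|^2\,ds,\qquad w(x,\delta)=\sup_{|t-s|\le\delta}|x(t)-x(s)|,\qquad H\cdot X(t)=\int_0^tH\,dX .
\]
We write $\to_p$ for convergence in probability and $O_p(1)$ for boundedness in probability. Constants $C$ do not depend on $n$. The letter $W$ always denotes a standard Brownian motion, of the dimension required, which is defined on an extension of the probability space and is independent of $\F$.

\begin{definition}
Continuous processes $X^n$ on $[0,T]$ \emph{converge stably} to a process $X$ on the extension, written $X^n\Rightarrow_sX$, if $\E[\zeta F(X^n)]\to\E[\zeta F(X)]$ for every bounded $\F$-measurable $\zeta$ and every bounded functional $F$ which is continuous in the uniform norm.
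\end{definition}

By linearity it suffices to consider $1\le\zeta\le2$. A term which tends to zero uniformly in probability does not affect a stable limit. We will also use that if nondecreasing processes converge in probability at each $t\in[0,T]$ to a continuous process, then they converge uniformly in probability. This is seen by bounding them by their values on a fine grid.

Besides It\^o calculus and the basic weak convergence criteria, we need two standard facts about a bounded c\`adl\`ag martingale $R$ on $[0,T]$.
\begin{itemize}
\item[(a)] There is a predictable $\R^d$-valued process $c$ with $\|c\|<\infty$ a.s.\ such that $[R,B_k](t)=\int_0^tc_k\,ds$ for all $k$. This is the Kunita--Watanabe projection of $R$ on $B$ \citep[Section~III.4]{JS}. In a Brownian filtration, $c$ is the integrand in It\^o's representation of $R$.
\item[(b)] If $R(T)>0$ a.s., then $\inf_{t\le T}R(t)>0$ a.s. Indeed, stopping when $R$ first falls below $\varepsilon$ gives $\E[R(T);\,\inf R<\varepsilon]\le\varepsilon$.
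\end{itemize}

Now consider the Brownian semimartingales
\[
X_j(t)=\sum_{k=1}^d\int_0^tG_{j,k}\,dB_k+\int_0^ta_j\,ds,\qquad 1\le j\le d,
\]
and an array $\{H^n_{i,j};\,1\le i,j\le d\}$ of integrands. The processes $G_{j,k}$, $a_j$ and $H^n_{i,j}$ are adapted, with paths in $L^2[0,T]$, and the integrals in \eqref{cov} below are understood to be finite. An array indexed by two pairs is regarded as a $d^2\times d^2$ matrix. A \emph{root} of a correlation array process $\rho$ is a measurable process $\sigma$ with $\sigma\sigma'=\rho$, as in Corollary~2.3 of LR.

\begin{theorem}\label{main}
Assume that, for all indices and all $t\le T$,
\begin{gather}
\sup_{t\le T}\Bigl|\int_0^tH^n_{i,j}\,ds\Bigr|\to_p0,\label{mean}\\
\int_0^tH^n_{i,j}G_{j,k}H^n_{l,m}G_{m,k}\,ds\to_p\int_0^tH_{i,j}G_{j,k}H_{l,m}G_{m,k}\,\rho^k_{(i,j),(l,m)}\,ds,\label{cov}\\
\|H^n_{i,j}\|=O_p(1),\label{bound}
\end{gather}
where the $H_{i,j}$ are measurable processes and the $\rho^k$ are correlation array processes. Then, for any roots $\sigma^k$ of the $\rho^k$,
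\[
\{H^n_{i,j}\cdot X_j\}\ \Rightarrow_s\ \Bigl\{\sum_{r,v,k=1}^dH_{i,j}G_{j,k}\,\sigma^k_{(i,j),(r,v)}\cdot W_{r,v,k}\Bigr\}.
\]
\end{theorem}

Conditions \eqref{mean} and \eqref{cov} are those stated in LR, and \eqref{bound} is the tacit one. Step~3 of the proof in LR applies their Lemma~2.4 to $H^n_{i,j}$. That lemma requires $\limsup_n\|H^n_{i,j}\|<\infty$ a.s., which implies \eqref{bound}. If the paths of each $\sum_kG_{j,k}^2$ are bounded away from zero, then \eqref{bound} already follows from \eqref{cov}. In general it cannot be omitted. To see this, take $d=T=1$ and
\[
G(s)=s,\qquad a(s)=s^{-1/4},\qquad H^n=n^{3/4}1_{[0,1/n]} .
\]
Then $\int_0^1|H^n|\,ds=n^{-1/4}$ and $\|H^nG\|^2=n^{-3/2}/3$. Thus \eqref{mean} and \eqref{cov} hold with $H=0$, and the asserted limit is zero. But $\int_0^1H^na\,ds=4/3$ for all $n$, so $H^n\cdot X(1)\to_p4/3$.

The theorem will be deduced from the case of Brownian integrators, which is most easily handled in matrix form.

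\begin{proposition}\label{brownian}
Let $K^n$ be adapted $q\times d$ matrix processes and $\Sigma$ a measurable $q\times p$ matrix process, all with paths in $L^2[0,T]$. If for each $t\le T$
\begin{equation}\label{K}
\int_0^tK^n\,ds\to_p0\qquad\text{and}\qquad\int_0^tK^n(K^n)'\,ds\to_p\int_0^t\Sigma\Sigma'\,ds,
\end{equation}
then $K^n\cdot B\Rightarrow_s\Sigma\cdot W$.
\end{proposition}

Here $\|K^n\|=O_p(1)$ is automatic, as is seen by taking traces in \eqref{K}. Corollary~2.3 of LR is the case $K^n_{(i,k),l}=H^n_{i,k}\delta_{k,l}$, $\Sigma_{(i,k),(j,l)}=H_{i,k}\sigma^k_{i,j}\delta_{k,l}$, with $\delta$ the Kronecker symbol.

All drift terms are disposed of by the following lemma.

\begin{lemma}\label{weak}
Let $h_n$ and $g$ be real measurable processes with $\|h_n\|=O_p(1)$ and $\|g\|<\infty$ a.s. If $\int_0^th_n\,ds\to_p0$ for each $t\le T$, then $\sup_{t\le T}|\int_0^th_ng\,ds|\to_p0$.
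\end{lemma}

\begin{proof}
Let $\Pi_m$ be the orthogonal projection in $L^2[0,T]$ which averages over $m$ equal subintervals, and put $g_t=g1_{[0,t]}$. Then
\[
\sup_t\Bigl|\int_0^th_ng\,ds\Bigr|\le\|\Pi_mh_n\|\,\|g\|+\|h_n\|\sup_t\|g_t-\Pi_mg_t\| .
\]
For fixed $m$, $\|\Pi_mh_n\|\to_p0$ by assumption. The last supremum tends to zero a.s.\ as $m\to\infty$, since the contractions $\Pi_m$ converge to the identity pointwise, and hence uniformly on the compact set $\{g_t;\,t\le T\}$. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{brownian} and Theorem~\ref{main}]
The first two steps prove the proposition, and the third proves the theorem. Write $M^n=K^n\cdot B$ and $M=\Sigma\cdot W$, and fix an $\F$-measurable $\zeta$ with $1\le\zeta\le2$.

\medskip
\emph{Step 1: Finite-dimensional distributions.} For a deterministic step function $u\colon[0,T]\to\R^q$ put
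\[
N^n(t)=\int_0^tu'\,dM^n,\qquad V^n(t)=\int_0^t|u'K^n|^2\,ds,\qquad V(t)=\int_0^t|u'\Sigma|^2\,ds .
\]
By \eqref{K}, $V^n(t)\to_pV(t)$ for each $t$. Hence $V$ is adapted and the convergence is uniform. We claim that
\begin{equation}\label{cf}
\E\bigl[\zeta e^{\ii N^n(T)}\bigr]\to\E\bigl[\zeta e^{-V(T)/2}\bigr].
\end{equation}
Neither side changes if $\zeta$ is replaced by $\E[\zeta\mid\F_T]$, so in proving this we may assume that $\zeta$ is $\F_T$-measurable.

Let $R(t)=\E[\zeta e^{-V(T)/2}\mid\F_t]$. Since $V$ is adapted and nondecreasing, $R\le2e^{-V/2}$. With $c$ from (a), define
\[
J^n(t)=\int_0^t\frac{u'K^nc}{R}\,ds,\qquad E^n=\exp\bigl(\ii N^n-\ii J^n+\tfrac12V^n\bigr).
\]
By (b), $\|c/R\|<\infty$ a.s. Thus Lemma~\ref{weak}, applied to the entries of $K^n$, gives $J^n(T)\to_p0$. By It\^o's formula $dE^n=\ii E^n(dN^n-dJ^n)$, and by (a) $d[R,N^n]=R\,dJ^n$. The drift terms in the product rule therefore cancel,
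\[
d(RE^n)=E^n\,dR+\ii R_-E^n\,dN^n,
\]
and $RE^n$ is a local martingale.

Let $\nu_n=\inf\{t;\,V^n(t)-V(t)\ge1\}\wedge T$, so that $\P(\nu_n=T)\to1$. On $[0,\nu_n]$ we have $|RE^n|\le2e^{(V^n-V)/2}\le2\sqrt e$. Hence, by optional stopping,
\[
\E\bigl[(RE^n)(\nu_n)\bigr]=\E R(0)=\E\bigl[\zeta e^{-V(T)/2}\bigr].
\]
On the other hand,
\[
(RE^n)(T)=\zeta e^{\ii N^n(T)}\exp\bigl(-\ii J^n(T)+\tfrac12(V^n(T)-V(T))\bigr),
\]
where the last factor tends to one in probability. So $(RE^n)(\nu_n)-\zeta e^{\ii N^n(T)}$ is uniformly bounded and tends to zero in probability. This proves \eqref{cf}.

Given $\F$, the variable $\int_0^Tu'\,dM$ is centered normal with variance $V(T)$, so the limit in \eqref{cf} equals $\E[\zeta\exp(\ii\int_0^Tu'\,dM)]$. The choice $u=\sum_k\lambda_k1_{[0,t_k]}$ gives $N^n(T)=\sum_k\lambda_k'M^n(t_k)$. By L\'evy's continuity theorem, the finite-dimensional marginals of the measures $\E[\zeta;\,M^n\in\cdot\,]$ thus converge to those of $\E[\zeta;\,M\in\cdot\,]$.

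\medskip
\emph{Step 2: Tightness.} This is the usual moment argument. By \eqref{K}, $Q^n(t)=\int_0^t|K^n|^2\,ds$ converges uniformly in probability to a continuous process. Stop $M^n$ when $Q^n$ reaches a level $L$, and apply Burkholder's inequality for fourth moments on each of $m$ equal subintervals of $[0,T]$. The squared increments of $Q^n\wedge L$ over these intervals sum to at most $L\,w(Q^n\wedge L,T/m)$, and hence
\[
\P\bigl(w(M^n,T/m)>3\varepsilon\bigr)\le\P\bigl(Q^n(T)\ge L\bigr)+C\varepsilon^{-4}L\,\E\,w(Q^n\wedge L,T/m).
\]
By bounded convergence, the right-hand side vanishes if we take $\limsup_n$, then let $m\to\infty$, and then let $L\to\infty$. Since $M^n(0)=0$, this is the criterion for tightness in $C[0,T]$ \citep[Theorem~7.3]{Billingsley}. As $\zeta\le2$, the measures in Step~1 are tight too, and so they converge weakly. This proves the proposition.

\medskip
\emph{Step 3: Semimartingale integrators.} By \eqref{mean}, \eqref{bound} and Lemma~\ref{weak},
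\begin{equation}\label{drifts}
\sup_{t\le T}\Bigl|\int_0^tH^n_{i,j}a_j\,ds\Bigr|\to_p0\qquad\text{and}\qquad\int_0^tH^n_{i,j}G_{j,k}\,ds\to_p0 .
\end{equation}
Put
\[
K^n_{(i,j),k}=H^n_{i,j}G_{j,k},\qquad\Sigma_{(i,j),(r,v,k)}=H_{i,j}G_{j,k}\,\sigma^k_{(i,j),(r,v)} .
\]
The first part of \eqref{drifts} says that $\{H^n_{i,j}\cdot X_j\}-K^n\cdot B$ tends to zero uniformly in probability. The second part, together with \eqref{cov} summed over $k$, is \eqref{K}. The theorem now follows from the proposition.
\end{proof}

Condition \eqref{bound} was used only to obtain \eqref{drifts}. The conclusion of the theorem therefore holds whenever \eqref{cov} and \eqref{drifts} do.

We end this section with a tool for checking \eqref{K} on random grids. Let $\theta$ be a strictly positive adapted process such that, almost surely,
\begin{equation}\label{theta}
\sup_{t\le T}\theta(t)<\infty\quad\text{and}\quad1/\theta\text{ is Riemann integrable on }[0,T].
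\end{equation}
In particular, the paths of $1/\theta$ are bounded. With $n$ suppressed in $\tau_k$, the grid is given by $\tau_0=0$ and
\begin{equation}\label{grid}
\tau_{k+1}=\Bigl(\tau_k+\frac1{n\theta(\tau_k)}\Bigr)\wedge T,\qquad\eta_n(t)=\tau_k\quad\text{for }\tau_k\le t<\tau_{k+1}.
\end{equation}
It reaches $T$ in finitely many steps. By induction, $\tau_{k+1}$ is an $\F_{\tau_k}$-measurable stopping time. It follows that \emph{$\eta_n(t)$ is a stopping time for each fixed $t<T$}, since
\[
\{\eta_n(t)\le s\}=\bigcup_k\{\tau_k\le s\wedge t,\ \tau_{k+1}>t\}\in\F_s .
\]

\begin{lemma}\label{gridlemma}
Assume \eqref{theta} and that $1/\theta\le L$ for a constant $L$. Put $D^n=\sqrt n\,(B-B\circ\eta_n)$. Then $\|D^n\|=O_p(1)$. Moreover, for any measurable process $g$ with $\|g\|<\infty$ a.s., uniformly in $t\le T$,
\[
\int_0^tD^n_r\,g\,ds\to_p0\qquad\text{and}\qquad\int_0^tD^n_rD^n_l\,g\,ds\to_p\delta_{r,l}\int_0^t\frac g{2\theta}\,ds .
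\]
\end{lemma}

\begin{proof}
Let $\ell_n(t)=n(t-\eta_n(t))$, so that $0\le\ell_n\le L$. By the strong Markov property, given $\F_{\eta_n(t)}$ the vector $D^n(t)$ is centered normal with covariance $\ell_n(t)I$. Thus both $h_n=D^n_r$ and $h_n=D^n_rD^n_l-\delta_{r,l}\ell_n$ satisfy
\[
\E h_n(t)^2\le C,\qquad\E[h_n(t)\mid\F_{\eta_n(t)}]=0 .
\]
If $s\le t-L/n$, then $s\le\eta_n(t)$, so $h_n(s)$ is $\F_{\eta_n(t)}$-measurable and $\E[h_n(s)h_n(t)]=0$. Hence
\[
\E\|h_n\|^2\le CT,\qquad\E\Bigl(\int_0^th_n\,ds\Bigr)^2\le\frac{2CTL}n .
\]
So $\|D^n\|=O_p(1)$, and Lemma~\ref{weak} applies to both choices of $h_n$.

It remains to show that Lemma~\ref{weak} also applies to the bounded processes $\ell_n-1/(2\theta)$. If $\tau_{k+1}<t$, then
\[
\int_{\tau_k}^{\tau_{k+1}}\ell_n\,ds=\frac n2(\tau_{k+1}-\tau_k)^2=\frac{\tau_{k+1}-\tau_k}{2\theta(\tau_k)} .
\]
Apart from an error $O(1/n)$ from the last interval, $\int_0^t\ell_n\,ds$ is therefore a Riemann sum with mesh at most $L/n$. By \eqref{theta} it converges a.s.\ to $\int_0^t1/(2\theta)\,ds$.
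\end{proof}

\section{Approximation of stochastic integrals}\label{approx}

In this section Proposition~\ref{brownian} is applied directly to the approximation error. Let
\begin{equation}\label{Y}
dY=a\,dt+b\,dB,
\end{equation}
where $Y(0)$ is $\F_0$-measurable and $a$ and $b$ are continuous adapted processes with values in $\R^d$ and $\R^{d\times d}$. Theorem~3.3 of LR is the case of the next result where $Y$ solves an SDE with Lipschitz coefficients, so that $a=\alpha(Y)$ and $b=\beta(Y)$.

\begin{theorem}\label{error}
Let $Y$ satisfy \eqref{Y}, let the grid be given by \eqref{theta} and \eqref{grid}, and let $f\colon\R^d\to\R^d$ be continuously differentiable. Then
\[
U^n:=\sqrt n\sum_{j=1}^d\bigl(f_j(Y)-f_j(Y\circ\eta_n)\bigr)\cdot Y_j\ \Rightarrow_s\ U:=\sum_{r,k=1}^d\Delta_{r,k}\cdot W_{r,k},
\]
where
\[
\Delta_{r,k}=\frac1{\sqrt{2\theta}}\sum_{i,j=1}^d\frac{\partial f_j}{\partial y_i}(Y)\,b_{i,r}\,b_{j,k}.
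\]
Consequently, $\sup_{t\le T}|U^n(t)|$ converges in distribution to $\sup_{t\le T}|U(t)|$.
\end{theorem}

\begin{proof}
Truncating $1/\theta$ and the entries of $a$ and $b$ at a level $L$ preserves the assumptions. It leaves $U$ and all the $U^n$ unchanged on an event whose probability tends to one as $L\to\infty$. We may hence assume that these processes are bounded by $L$.

Put $H^n=\sqrt n\,(f(Y)-f(Y\circ\eta_n))$ and $\Gamma=\nabla f(Y)\,b$, where $(\nabla f)_{j,i}=\partial f_j/\partial y_i$. We first show that
\begin{equation}\label{linear}
\|H^n-\Gamma D^n\|\to_p0 .
\end{equation}
Let $e_n=\sqrt n\,(Y-Y\circ\eta_n)-(b\circ\eta_n)D^n$. For fixed $t$, with $\eta$ denoting the stopping time $\eta_n(t)$,
\[
e_n(t)=\sqrt n\int_\eta^ta\,ds+\sqrt n\int_\eta^t\bigl(b(s)-b(\eta)\bigr)\,dB(s).
\]
Since $t-\eta\le L/n$, It\^o's isometry gives $\E|e_n(t)|^2\le C/n+C\,\E[w(b,L/n)^2]$. This bound does not depend on $t$ and tends to zero, so $\|e_n\|\to_p0$. Further,
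\[
H^n=\Phi_n\bigl((b\circ\eta_n)D^n+e_n\bigr),\qquad\text{where}\quad\Phi_n=\int_0^1\nabla f\bigl(vY+(1-v)\,Y\circ\eta_n\bigr)\,dv .
\]
By continuity, $\Phi_n\to\nabla f(Y)$ and $b\circ\eta_n\to b$ uniformly a.s. As $\|D^n\|=O_p(1)$, this proves \eqref{linear}.

Now $U^n(t)=\int_0^t(H^n)'a\,ds+K^n\cdot B(t)$, with the row vector $K^n=(H^n)'b$. By \eqref{linear} and the Cauchy--Schwarz inequality, replacing $H^n$ by $\Gamma D^n$ in
\[
\int_0^t(H^n)'a\,ds,\qquad\int_0^tK^n\,ds,\qquad\int_0^t|K^n|^2\,ds
\]
causes errors which tend to zero uniformly in probability. Lemma~\ref{gridlemma} then shows that the first two integrals tend to zero uniformly in probability, and that
\[
\int_0^t|K^n|^2\,ds\to_p\int_0^t\frac{|\Gamma'b|^2}{2\theta}\,ds=\int_0^t\sum_{r,k=1}^d\Delta_{r,k}^2\,ds .
\]
Proposition~\ref{brownian}, with $q=1$ and $\Sigma$ the row vector of the $\Delta_{r,k}$, gives $U^n\Rightarrow_sU$. The last assertion follows by continuity of the uniform norm.
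\end{proof}

\end{document}
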